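# A short proof that renormalization is hyperbolic at Brjuno rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharuk and Yampolsky constructed a renormalization operator for holomorphic maps of an annulus. They proved that it is hyperbolic at Brjuno rotations, with stable manifolds consisting of linearizable maps. We give a short, self-contained proof of the full theorem. It uses no quasiconformal maps, no holomorphic motions and no stable manifold theorem, and it assumes neither Yoccoz's nor Risler's linearization theorem.

## 1. Statement and background

Let $\Pi_r=\{|\operatorname{Im}z|<r\}$, viewed in $\mathbb C$ or in $\mathbb C/\mathbb Z$. Let $A_r$ be the space of 1-periodic holomorphic functions on $\Pi_r$ that are continuous up to the boundary, with the sup norm $\|\cdot\|_r$. Put
$$\langle w\rangle=\int_0^1w(x)\,dx,\qquad V=\{v\in A_\varepsilon:\langle v\rangle=0\},\qquad R_a(z)=z+a .$$
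The space $\mathcal D_\varepsilon$ consists of the maps $\Pi_\varepsilon\to\mathbb C/\mathbb Z$ that have a lift in $\mathrm{id}+A_\varepsilon$. We compute with lifts.

For irrational $\alpha\in(0,1)$ put $\alpha_0=\alpha$, $\alpha_{j+1}=\{1/\alpha_j\}$ and
$$\Phi^k(\alpha)=\sum_{j\ge k}\alpha_0\cdots\alpha_{j-1}\log\frac1{\alpha_j},\qquad \Phi=\Phi^0 .$$
The number $\alpha$ is *Brjuno* if $\Phi(\alpha)<\infty$. We say that $f$ is *conjugate to $R_\alpha$ in a substrip of $\Pi_r$* if $f\circ\psi=\psi\circ R_\alpha$ for some $s>0$ and some univalent map of annuli $\psi:\Pi_s\to\Pi_r$.

To renormalize $f$, one takes an iterate $f^q$ close to a short translation and glues a fundamental domain of $f^q$ into an annulus. One then writes the first return map of $f$ in a conformal chart of this annulus. Section 4 defines this operator $\mathcal R$ precisely.

**Theorem.** *There are an absolute constant $\varepsilon_0$ and a countable set $K\subset\mathbb Q/\mathbb Z$, accumulating only at rationals with denominator at most $100$, such that the following hold for every $\varepsilon\ge\varepsilon_0$.*

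1. *The renormalization operator $\mathcal R:\mathcal U\to\mathcal D_\varepsilon$ is defined on an open neighborhood $\mathcal U\subset \mathcal D_\varepsilon$ of $\mathcal T=\{R_\alpha:\alpha\in(\mathbb R/\mathbb Z)\setminus K\}$. It is holomorphic and real-symmetric, and its differential is compact at every point.*

2. *The rotations form an unstable manifold: $\mathcal R$ maps each $R_a\in\mathcal U$, $a\in\mathbb C/\mathbb Z$, to a rotation, and the induced map of $a$ has derivative of modulus greater than $2500$. At every point of $\mathcal T$, the differential $D\mathcal R$ preserves the splitting $A_\varepsilon=\mathbb C\oplus V$.*

3. *For every Brjuno $\alpha$ there are $\kappa>0$ and a complex submanifold $\mathcal V_\alpha\ni R_\alpha$ of codimension one. It is a graph over the $\kappa$-ball of $V$ and is tangent to $V$ at $R_\alpha$. All iterates of $\mathcal R$ are defined on it. For $n\ge1$, $v\in V$ and $f,g\in\mathcal V_\alpha$,*
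$$\|D\mathcal R^n(R_\alpha)v\|_\varepsilon\le \frac{e^{-n\varepsilon}}{\kappa}\|v\|_\varepsilon,\qquad \|\mathcal R^nf-\mathcal R^ng\|_\varepsilon\le \frac{2e^{-n\varepsilon}}{\kappa}\|f-g\|_\varepsilon .$$
*If $\varepsilon\ge24\,\Phi(\alpha)+64$, one can take $\kappa=1/10$.*

4. *Every $f\in\mathcal V_\alpha$ has the form $\xi R_\alpha\xi^{-1}$, where $\xi$ is univalent on $\Pi_{\varepsilon/2}$ and $\xi(0)=0$. Conversely, if $f$ is sufficiently close to $R_\alpha$ and is conjugate to it in a substrip of $\Pi_{\varepsilon/2}$, then $f\in\mathcal V_\alpha$.*

In particular, for $\varepsilon>24C+\max(64,\varepsilon_0)$ the operator is uniformly hyperbolic on $\{R_\alpha:\Phi(\alpha)<C\}$, with one unstable direction. So the theorem contains the Main Theorem of Goncharuk and Yampolsky [GY1, Theorem 1.6], where the two widths in item 4 are $0.4\varepsilon$ and $\varepsilon/3$. Their theorem asserts the existence of such an operator, and the conformal chart is not canonical. We choose the chart differently from [GY1].

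### Previous results

Yoccoz [Y] linearized analytic circle diffeomorphisms close to Brjuno rotations. Risler [Ri] proved that, among complex perturbations of such a rotation, the maps conjugate to it form a hypersurface.

The proof of the theorem in [GY1] has four stages:

- The chart is constructed by the measurable Riemann mapping theorem and estimated by Ahlfors–Bers theory.
- Infinitesimal contraction and nonlinear contraction are proved separately.
- The manifold $\mathcal V_\alpha$ is obtained as a limit of stable manifolds of periodic points.
- Maps on these manifolds are linearized using the $\lambda$-lemma, removability of quasicircles and Yoccoz's theorem.

The same authors recently gave a simpler argument for rotation numbers of bounded type [GY2]. It keeps the construction of the operator and the stable manifold theory, and they note that their proof for Brjuno numbers requires Yoccoz's theorem. I know of no other proof of the full statement.

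### What is new

The contribution is the proof, which reverses the order of [GY1].

- We first construct $\mathcal V_\alpha$ together with its conjugacies by a single Newton iteration (§2).
- We obtain the inverse of the chart from the contraction principle (§3).
- One estimate shows that $\mathcal R$ contracts conjugacies (§4). It holds because a bounded periodic function on a wide strip has exponentially small derivative near the real axis.

Cauchy's inequality on $\mathcal V_\alpha$ then gives both contraction statements. As by-products, the rates are explicit, and one value of $\varepsilon$ yields $\mathcal V_\alpha$ for all Brjuno numbers.

Several ideas are borrowed, although no theorem from the following works is assumed. The translation parameter in §2 goes back to Arnold [A], and the form of the Newton step is classical (see [LM]). Slow iteration in weighted Fourier norms is due to Rüssmann [Rü] and Pöschel [P]; see [AC, CLGMM] for related real linearization theorems. The uniqueness argument in §2 is Risler's, as presented in [GY1]. Solving nonlinear difference equations with a bounded right inverse follows Fruchard and Schäfke [FS]. The idea that renormalization contracts conjugacies is from [GY1].

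**Conventions.** Constants in $O(\cdot)$ are absolute. We use the standard fact that a locally bounded map into a space of bounded holomorphic functions is holomorphic if its value at each point depends holomorphically on the parameter.

## 2. The conjugacy class of a Brjuno rotation

Let $1=q_0\le q_1<q_2<\cdots$ be the denominators of the convergents of $\alpha$. We use the elementary inequalities
$$q_j\ge j,\qquad q_{j+2}\ge2q_j,\qquad q_{j+1}\le \frac{2q_j}{\alpha_j},\qquad \alpha_0\cdots\alpha_{j-1}\ge\frac1{2q_j},$$
and
$$\operatorname{dist}(k\alpha,\mathbb Z)\ge\frac1{2q_j}\quad\text{for }0<|k|<q_j. \tag{1}$$
Let $N_n$ be the largest $q_j$ not exceeding $2^n$, and put
$$B_m(\alpha)=\sum_{n\ge m}\frac1{N_n}.$$

**Lemma 1.** *If $2^m\ge q_k$, then $B_m(\alpha)\le3\Phi^k(\alpha)+8/q_k$. In particular, $B_0\le3\Phi+8$, and $B_m(\alpha)\to0$ for Brjuno $\alpha$.*

*Proof.* The number of $n$ with $q_j\le2^n<q_{j+1}$ is at most $1+\log_2(q_{j+1}/q_j)\le2+\log_2(1/\alpha_j)$. Hence
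$$B_m\le\sum_{j\ge k}\frac{2+\log_2(1/\alpha_j)}{q_j}\le\frac8{q_k}+\frac2{\log2}\,\Phi^k(\alpha).\qquad\square$$

**Proposition 2.** *Let $0<r<\varepsilon$ and $m\ge0$. Put $\sigma=(\varepsilon-r)/4$ and $\theta=\min(\sigma,1/3)$. There is $\kappa=\kappa(\varepsilon,r,m)\in(0,1/10]$ such that the following hold whenever $B_m(\alpha)\le\sigma$.*

(a) *On the ball $\{v\in V:\|v\|_\varepsilon<2\kappa\}$ there are holomorphic maps $v\mapsto\lambda(v)\in\mathbb C$ and $v\mapsto u_v\in A_{r+\sigma}$, vanishing at $v=0$, such that $f_v=R_\alpha+v+\lambda(v)$ and $\xi=\mathrm{id}+u_v$ satisfy*
$$f_v\circ\xi=\xi\circ R_\alpha,\qquad \xi(0)=0,\qquad \|u_v\|_{r+\sigma}\le\theta,\qquad \|u_v'\|_{r+\sigma}\le\theta .$$
*The map $\xi$ is univalent on $\Pi_{r+\sigma}$, and its image contains $\Pi_r$.*

(b) *If $\|f-R_\alpha\|_\varepsilon<\min(\kappa/2,\,1/(2q_3))$ and $f$ is conjugate to $R_\alpha$ in a substrip of $\Pi_r$, then $f=f_v$ for some $v$ with $\|v\|_\varepsilon<\kappa$.*

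*If $m=0$ and $\sigma$ exceeds an absolute constant, one can take $\kappa=1/10$.*

*Proof.* **Norms.** For $h=\sum\hat h(k)e^{2\pi ikz}$ put $|h|_s=\sum|\hat h(k)|e^{2\pi|k|s}$. This is a Banach algebra norm. It dominates $\|h\|_s$ and is invariant under real translations. Since $|e^{2\pi iku}|_s\le e^{2\pi|k||u|_s}$, we have
$$|h\circ(\mathrm{id}+u)|_s\le|h|_{s+|u|_s}. \tag{2}$$
Termwise comparison gives
$$|h'|_{s-1/N}\le N|h|_s, \tag{3}$$
$$|h|_{s-1/N}\le e^{-2\pi}|h|_s\quad\text{if }\hat h(k)=0\text{ for all }|k|<N. \tag{4}$$

Put $\delta=\theta/1000$. For $v\in V$, the bound $|\hat v(k)|\le e^{-2\pi|k|\varepsilon}\|v\|_\varepsilon$ gives
$$|v|_{\varepsilon-\sigma}\le|v''|_{\varepsilon-\sigma}\le\|v\|_\varepsilon\sum_{k\ne0}(2\pi k)^2e^{-2\pi|k|\sigma}.$$
Choose $\kappa\le1/10$ so that the right side is at most $\delta8^{-m}$ when $\|v\|_\varepsilon<2\kappa$. For $m=0$ and large $\sigma$, the value $\kappa=1/10$ works.

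**The induction.** Put $r_m=r+2\sigma$ and $r_{n+1}=r_n-1/N_n$. Since $B_m\le\sigma$, every $r_n$ exceeds $r+\sigma$. For $n\ge m$ we construct $\lambda_n\in\mathbb C$ and $\xi_n=\mathrm{id}+u_n$ with $u_n(0)=0$. Writing
$$E_n=(R_\alpha+v+\lambda_n)\circ\xi_n-\xi_n\circ R_\alpha$$
for the error, we require
$$|u_n|_{r_n},\ |u_n'|_{r_n}\le\theta(1-2^{-n}),\qquad |E_n|_{r_n}\le\delta8^{-n}. \tag{5}$$
Start with $u_m=0$ and $\lambda_m=0$, so that $E_m=v$.

Assume (5) for some $n$. Drop the index $n$, write $|\cdot|$ for $|\cdot|_{r_n}$, and put $\eta=\delta8^{-n}$. Since $N\le2^n$, we have $N^2\eta\le\delta2^{-n}$.

Let $b=\xi'\circ R_\alpha$. Then $|b-1|\le1/3$, so $|1/b-1|\le1/2$. Define
$$\mu=-\frac{\langle E/b\rangle}{\langle1/b\rangle},\qquad Y=\frac{E+\mu}b,\qquad w=\sum_{0<|k|<N}\hat Y(k)\,\frac{e^{2\pi ikz}-1}{e^{2\pi ik\alpha}-1},\qquad d=\xi'w,$$
and set $\lambda_{n+1}=\lambda+\mu$ and $u_{n+1}=u+d$. Note that $\langle Y\rangle=0$ and $d(0)=0$.

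By (1), the denominators in $w$ have modulus at least $2/N$. We obtain in turn
$$|\mu|\le3\eta,\qquad|Y|\le6\eta,\qquad|w|\le6N\eta,\qquad|d|\le8N\eta,\qquad|d'|_{r_{n+1}}\le8N^2\eta .$$
The last two bounds are at most $\theta2^{-n-1}$, so $u_{n+1}$ satisfies (5).

Differentiating the definition of $E$ gives $(1+v'\circ\xi)\,\xi'=E'+b$. Therefore
$$\begin{aligned}E_{n+1}&=E+\mu+(1+v'\circ\xi)\,d-d\circ R_\alpha+P\\&=b\,\bigl(Y+w-w\circ R_\alpha\bigr)+E'w+P,\end{aligned}$$
where $P=d^2\int_0^1(1-t)\,v''\circ(\xi+td)\,dt$ is the Taylor remainder. We estimate the three terms in the norm $|\cdot|_{r_{n+1}}$.

- The bracket is the part of $Y$ with frequencies $|k|\ge N$. By (4), the first term is at most $\frac43e^{-2\pi}\cdot6\eta<\eta/16$.
- By (3), the second term is at most $6N^2\eta^2$.
- We have $r_n+|u+td|\le\varepsilon-\sigma$ and $|v''|_{\varepsilon-\sigma}\le1$. By (2), the third term is at most $|d|^2/2\le32N^2\eta^2$.

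The total is at most $(1/16+38\delta)\eta\le\eta/8$. This proves (5) for $n+1$.

**Proof of (a).** Each pair $(\lambda_n,u_n)$ is holomorphic in $v$ and vanishes at $v=0$. The bounds on $\mu$ and $d$ show that these pairs converge in $\mathbb C\times A_{r+\sigma}$, uniformly in $v$. By (5), the limit satisfies the conjugacy equation and the stated bounds.

The map $\xi$ is injective because $|u_v'(z)|\le1/3$ on a convex strip. For $x\in\Pi_r$, the map $z\mapsto x-u_v(z)$ is a contraction of the closed disc of radius $\sigma$ about $x$. Its fixed point is a preimage of $x$ under $\xi$.

**Proof of (b).** Lift the given conjugacy $\psi$. Then $f\circ\psi=\psi\circ R_\alpha+j$ and $\psi(z+1)=\psi(z)+k$ for some integers $j,k$, and univalence gives $|k|\le1$. The orbit $x_n=f^n(\psi(0))$ stays in $\Pi_r$, and $x_n/n\to k\alpha+j$. This limit is within $\|f-R_\alpha\|_\varepsilon<1/(2q_3)$ of $\alpha$. Since $q_3\ge3$, inequality (1) forces $k=1$, and then $j=0$.

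Write $f=R_\alpha+v+c$ with $v\in V$ and $c\in\mathbb C$. Then $\|v\|_\varepsilon<\kappa$, so $f=f_v+t$ for a constant $t$. With $\xi$ from (a), write $x_n=\xi(z_n)$ and $\Delta_n=z_{n+1}-z_n-\alpha$. Then
$$t=\xi(z_{n+1})-\xi(z_n+\alpha).$$
Thus $|t-\Delta_n|\le|\Delta_n|/3$, which implies $|t-\Delta_n|\le|t|/2$. The averages of the $\Delta_n$ tend to $0$, because $z_n/n\to\alpha$. Hence $|t|\le|t|/2$, and $t=0$. $\square$

## 3. Straightening a map close to the unit translation

From now on $\varepsilon$ exceeds a sufficiently large absolute constant. Let
$$Q_t=\{|\operatorname{Re}z|<t,\ |\operatorname{Im}z|<t\},$$
and let $H^\infty(Q_t)$ be the space of bounded holomorphic functions on this square, with the sup norm.

We will invert maps close to the identity as follows. If $\|h-\mathrm{id}\|\le1/4$ on $Q_t$, then $h$ is injective on $Q_{t-1}$ by Cauchy's inequality, and $h(Q_{t-1})\supset Q_{t-2}$ by Rouché's theorem. On $Q_{t-2}$ the inverse satisfies $\|h^{-1}-\mathrm{id}\|\le\|h-\mathrm{id}\|$ and depends holomorphically on $h$.

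**Lemma 3.** *Let $F=R_1+\gamma$, where $\gamma\in H^\infty(Q_{4\varepsilon})$ and $\|\gamma\|<e^{-\varepsilon}$. There is $H\in H^\infty(Q_{3\varepsilon})$ with*
$$H(0)=0,\qquad \|H-\mathrm{id}\|=O(\varepsilon\|\gamma\|),\qquad F(H(z))=H(z+1)\quad(z,\,z+1\in Q_{3\varepsilon}).$$
*It depends holomorphically on $\gamma$, and it is real-symmetric if $\gamma$ is.*

*Proof.* Put $Q=Q_{3\varepsilon}$. We first construct a real-symmetric linear operator $S$ on $H^\infty(Q)$ such that
$$\|S\|=O(\varepsilon),\qquad Sg(0)=0,\qquad Sg(z+1)-Sg(z)=g(z)\quad (z,\,z+1\in Q).$$

Fix a smooth real function $\chi$ of $\operatorname{Re}z$, equal to $0$ for $\operatorname{Re}z\le0$ and to $1$ for $\operatorname{Re}z\ge1$. Extend $\chi g$ by zero to the left of $Q$, and $(1-\chi)g$ by zero to the right. For $z\in Q$ put
$$y(z)=\sum_{n\ge1}(\chi g)(z-n)-\sum_{n\ge0}\bigl((1-\chi)g\bigr)(z+n).$$
There are $O(\varepsilon)$ nonzero terms, and $y(z+1)-y(z)=g(z)$. Also $\bar\partial y(z)=\sum_{n\in\mathbb Z}(g\,\bar\partial\chi)(z+n)$.

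Since $\bar\partial\cot\pi z$ is the sum of the unit masses at the integers, the 1-periodic function
$$y_1(z)=\iint_Q(g\,\bar\partial\chi)(\omega)\,\cot\pi(z-\omega)\,dA(\omega)$$
satisfies $\bar\partial y_1=\bar\partial y$ on $Q$. The integrand is supported in a rectangle of size $1\times6\varepsilon$, and $|\cot\pi z|=O(1+1/\operatorname{dist}(z,\mathbb Z))$. So $y_1=O(\varepsilon\|g\|)$, and
$$Sg=y-y_1-(y-y_1)(0)$$
has the required properties.

Now consider the map $h\mapsto S\bigl(\gamma\circ(\mathrm{id}+h)\bigr)$ on the closed unit ball of $H^\infty(Q)$. Cauchy's inequality gives $|\gamma'|\le\|\gamma\|$ on $Q_{3\varepsilon+1}$. So both the norm of the values and the Lipschitz constant of this map are at most $\|S\|\,\|\gamma\|<1/2$. Let $h$ be its fixed point. Then $H=\mathrm{id}+h$ satisfies the three stated conditions.

The iterates starting from $0$ converge to $h$ uniformly in $\gamma$. They are holomorphic in $\gamma$ and real-symmetric when $\gamma$ is, so the same holds for $h$. $\square$

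## 4. The renormalization operator

### Return times

For $\alpha\in[0,1)$, let $q\ge1$ be the least integer for which there is an integer $p$ with
$$0<l:=q\alpha-p<\tfrac1{100}.$$
It exists unless $\alpha$ is rational with denominator at most $100$. Let $K$ be the set of points where $(q,p)$ is undefined or not locally constant.

Near a point $\bar\alpha$ where $q$ is defined, we have $q\le q(\bar\alpha)$. There $(q,p)$ can change only at the finitely many rationals with $100k\alpha\in\mathbb Z$ for some $1\le k\le q(\bar\alpha)$. So $K$ has the properties stated in the theorem.

Let $\alpha\notin K$. By minimality, $p$ and $q$ are coprime. Hence there is a unique integer pair $(q',p')$ with
$$qp'-q'p=1,\qquad \beta:=\frac{q'\alpha-p'}{q\alpha-p}\in[0,1).$$
We have $q'>0$, since $q'l=1+q\beta l$. Call $(q,p,q',p')$ the *data* of $\alpha$. Every number sufficiently close to $\alpha$ has either the same data or the data $(q,p,q'+q,p'+p)$. If $\alpha$ is irrational, so is $\beta$.

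(Below we use only that $(q,p)$ is coprime and locally constant off $K$, and that $0<l<1/100$. So the choice made in [GY1], the first convergent with $0<l<1/100$, can be substituted without any other change.)

### The formula

Fix such data. For a lift of $f\in\mathcal D_\varepsilon$ put
$$L=f^q(0)-p,\qquad F(z)=\frac{f^q(Lz)-p}L,\qquad G(z)=\frac{f^{q'}(Lz)-p'}L .$$
Call $f$ *admissible* for the data if it has a lift, necessarily unique, such that:

- $0<|L|<1/50$;
- $F$ and $G$ are defined on $\overline{Q_{4\varepsilon}}$, with all the orbit segments involved lying in $\Pi_\varepsilon$;
- $|F(z)-z-1|<e^{-\varepsilon}$ and $|G(z)-z|<2$ on $\overline{Q_{4\varepsilon}}$.

These conditions are open. For admissible $f$, take $H$ from Lemma 3 and define
$$\mathcal Rf=H^{-1}\circ G\circ H\quad\text{on }Q_{2\varepsilon}. \tag{6}$$
Since $G$ commutes with $F$, and $H^{-1}FH=R_1$, the map $\mathcal Rf$ commutes with $R_1$. Thus $\mathcal Rf-\mathrm{id}$ extends periodically to $\Pi_{2\varepsilon}$, where it is bounded by $3$.

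Formula (6) is holomorphic in $f$ and real-symmetric. As a map into $\mathcal D_\varepsilon$ it has compact differential, because restriction from $\Pi_{2\varepsilon}$ to $\Pi_\varepsilon$ is compact by Montel's theorem.

This is the renormalization described in §1. The chart $z\mapsto H^{-1}(z/L)$ fixes $0$ and conjugates $f^q-p$ to $R_1$. Near $R_\alpha$, the first return map to a fundamental domain of $f^q$ is made of the rescaled branches $G$ and $F^{\pm1}G$. All of them induce (6) on the quotient annulus.

### The main estimate

Let $X_\alpha$ be the set of $f\in\mathcal D_\varepsilon$ having a lift with
$$f\circ\xi=\xi\circ R_\alpha,\quad\text{where }\ \xi=\mathrm{id}+u,\quad u\in A_{\varepsilon/2},\quad u(0)=0,\quad\|u\|_{\varepsilon/2}\le1 .$$

**Proposition 4.** *Let $\alpha\notin K$, and let $f\in X_\alpha$ with conjugacy $\mathrm{id}+u$. Then $f$ is admissible for the data of $\alpha$. Moreover, $\mathcal Rf\in X_\beta$ with a conjugacy $\mathrm{id}+u^*$, and*
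$$\|u^*\|_{\varepsilon/2}\le e^{-\varepsilon}\|u\|_{\varepsilon/2},\qquad\|\mathcal Rf-R_\beta\|_\varepsilon\le e^{-\varepsilon}\|u\|_{\varepsilon/2}.$$

*Proof.* Put $\tau=e^{-2\varepsilon}\|u\|_{\varepsilon/2}$. On $\Pi_{\varepsilon/10}$, the Fourier series of $u$ gives
$$|u'|\le\|u\|_{\varepsilon/2}\sum_{k\ne0}2\pi|k|\,e^{-0.8\pi|k|\varepsilon}\le\tau ,$$
since $0.8\pi>2$ and $\varepsilon$ is large. Therefore $L=\xi(l)=l\,(1+O(\tau))$.

Consider the rescaled conjugacy $\zeta(z)=\xi(lz)/L$ on $Q_{10\varepsilon}$. There $lz\in\Pi_{\varepsilon/10}$, so $\zeta'=1+O(\tau)$. As $\zeta(0)=0$, we get
$$\zeta=\mathrm{id}+O(\varepsilon\tau).$$
In particular, the image of $\zeta$ contains $Q_{5\varepsilon}$. So the $f$-orbits of points of $LQ_{5\varepsilon}$ stay in $\xi(\Pi_{\varepsilon/2})\subset\Pi_\varepsilon$. On $Q_{5\varepsilon}$, the conjugacy equation gives
$$F=\zeta R_1\zeta^{-1}=R_1+O(\varepsilon\tau),\qquad G=\zeta R_\beta\zeta^{-1}=R_\beta+O(\varepsilon\tau).$$
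Hence $f$ is admissible, and $H=\mathrm{id}+O(\varepsilon^2\tau)$ by Lemma 3. Consequently, on $Q_{2\varepsilon}$,
$$\mathcal Rf=R_\beta+O(\varepsilon^2\tau),\qquad \xi^*:=H^{-1}\circ\zeta=\mathrm{id}+O(\varepsilon^2\tau).$$

Both $H$ and $\zeta$ fix $0$ and conjugate $R_1$ to $F$. So $\xi^*$ fixes $0$ and commutes with $R_1$, and $u^*=\xi^*-\mathrm{id}$ extends periodically. Also
$$\mathcal Rf\circ\xi^*=H^{-1}G\zeta=\xi^*\circ R_\beta .$$
Finally, $O(\varepsilon^2\tau)\le e^{-\varepsilon}\|u\|_{\varepsilon/2}$ for large $\varepsilon$. $\square$

### The domain

It remains to assemble the formulas (6) into one operator on a neighborhood of $X=\bigcup_{\alpha\notin K}X_\alpha$. This set contains $\mathcal T$.

For $f\in X_\alpha$ we have $|f^n(0)/n-\alpha|\le1/n$. Thus $\alpha$ is a well-defined continuous function on $X$, being a uniform limit of continuous functions. In particular, each $f\in X$ has its own data $(q,p,q',p')$. Choose $\rho_f>0$ so small that:

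- every map in the ball $B(f,\rho_f)$ is admissible for these data;
- every $g\in X\cap B(f,2\rho_f)$ has either the same data or the data $(q,p,q'+q,p'+p)$.

Define $\mathcal R$ on $B(f,\rho_f)$ by (6). If two of these balls meet, the center of the smaller lies in the double of the larger. The two formulas are then identical, or differ by replacing $G$ with $F\circ G$. This replacement adds $1$ to the lift (6), so it gives the same element of $\mathcal D_\varepsilon$.

Hence $\mathcal R$ is well defined on $\mathcal U=\bigcup_{f\in X}B(f,\rho_f)$. This proves item 1 of the theorem.

## 5. Proof of the remaining assertions

**Expansion.** For $f=R_a\in\mathcal U$ we have $L=qa-p$, $F=R_1$ and $H=\mathrm{id}$. So $\mathcal Rf$ is the rotation by $(q'a-p')/(qa-p)$. The derivative of this expression in $a$ is $L^{-2}$, which has modulus greater than $2500$.

**The manifold.** Let $\alpha$ be Brjuno. By Lemma 1, there is $m$ with $B_m(\alpha)\le\varepsilon/8$. Apply Proposition 2 with $r=\varepsilon/2$, and put
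$$\mathcal V_\alpha=\{f_v:\ v\in V,\ \|v\|_\varepsilon<\kappa\}.$$
This is the graph of the holomorphic function $\lambda$, so it is a submanifold of codimension one. Item 4 follows from Proposition 2(a) and (b). If $\varepsilon\ge24\Phi(\alpha)+64$, Lemma 1 allows $m=0$, and hence $\kappa=1/10$.

**Tangency and invariance of $V$.** Suppose that $R_\alpha+w\in X_\alpha$, with conjugacy $\xi=\mathrm{id}+u$. Then $w\circ\xi=u\circ R_\alpha-u$ has mean zero. By Cauchy's inequality for $w'$,
$$|\langle w\rangle|=|\langle w-w\circ\xi\rangle|\le\|w\|_\varepsilon\,\|u\|_{\varepsilon/2}. \tag{7}$$

Fix $v\in V$ and let $t\to0$. For the map $f_{tv}\in X_\alpha$, both factors on the right of (7) are at most a constant times $|t|$. By Proposition 4, the same holds for $\mathcal Rf_{tv}\in X_\beta$. Thus both $\lambda(tv)$ and $\langle\mathcal Rf_{tv}-R_\beta\rangle$ vanish to second order at $t=0$.

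The first fact says that $D\lambda(0)=0$, so $\mathcal V_\alpha$ is tangent to $V$. The second then says that $D\mathcal R(R_\alpha)v\in V$. Brjuno numbers are dense, so by continuity $D\mathcal R$ preserves $V$ at every point of $\mathcal T$. It preserves the constants because rotations map to rotations. This completes item 2.

**Contraction.** For $\|v\|_\varepsilon<2\kappa$ we have $f_v\in X_\alpha$. The successive rotation numbers are irrational, so they avoid $K$, and Proposition 4 can be applied indefinitely. Therefore, for every $n\ge1$, the map
$$Z_n(v)=\mathcal R^nf_v-\mathcal R^nR_\alpha\in A_\varepsilon$$
is defined and holomorphic on the ball $\|v\|_\varepsilon<2\kappa$, and is bounded there by $e^{-n\varepsilon}$. Cauchy's inequality gives
$$\|DZ_n(v)\|\le\kappa^{-1}e^{-n\varepsilon}\qquad\text{for }\|v\|_\varepsilon<\kappa .$$

Since $D\lambda(0)=0$, we have $DZ_n(0)=D\mathcal R^n(R_\alpha)|_V$. This proves the first estimate of item 3.

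For the second, note that $v_1-v_2$ is $f_{v_1}-f_{v_2}$ minus its mean. Hence
$$\|\mathcal R^nf_{v_1}-\mathcal R^nf_{v_2}\|_\varepsilon\le\frac{e^{-n\varepsilon}}\kappa\|v_1-v_2\|_\varepsilon\le\frac{2e^{-n\varepsilon}}\kappa\|f_{v_1}-f_{v_2}\|_\varepsilon .$$
The theorem is proved. $\blacksquare$

**Remark (Risler's theorem).** Proposition 2 holds for every $\varepsilon>0$, so it also proves Risler's theorem. It gives the uniformity in [GY1, Theorem 1.5] as well. Suppose that $\Phi^k(\alpha)<s_k$ for all $k\ge0$, where $s_k\to0$. Then $q_{j+1}\le2q_je^{2q_js_0}$, so each $q_k$ is bounded in terms of $k$ and $s_0$. Since $q_k\ge k$, Lemma 1 shows that $B_m(\alpha)\to0$ uniformly over such $\alpha$. The neighborhoods in both parts of Proposition 2 can therefore be chosen depending only on $\varepsilon$, $r$ and $(s_k)$.
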